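\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[margin=2.4cm]{geometry}
\usepackage{hyperref}

\newcommand{\MM}{\mathbb{M}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\Per}{\operatorname{Per}}
\newcommand{\Sec}{\operatorname{Sec}}
\newcommand{\Kr}{K_{\mathrm{rad}}}
\newcommand{\Kp}{K_{\perp}}
\newcommand{\dv}{\,d\mathrm{vol}}
\newcommand{\dH}{\,d\mathcal{H}^{n-1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Comparison under variable upper curvature bounds]{Sharp isoperimetric and concentration comparison\\ under variable upper curvature bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

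\begin{abstract}
We determine the optimal isoperimetric inequality, in every dimension and for every volume, on manifolds with a pole whose sectional curvatures are bounded above by those of a \emph{model manifold} with increasing warping function and nonincreasing radial curvature. The curvature may have either sign. This extends the recently proved generalized Cartan-Hadamard conjecture from constant to variable curvature bounds. The answer has a threshold with no counterpart in constant curvature. Centered balls of the model are extremal exactly up to the radius that minimizes their ratio of perimeter to volume; beyond it, the optimal profile depends explicitly on the volume growth of the manifold. We also prove rigidity in the equality case. As consequences, we obtain an optimal \emph{P\'olya-Szeg\H{o} inequality} and a \emph{mass concentration comparison} for filtration equations, on manifolds without any symmetry and with a target of variable curvature.
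\end{abstract}

\maketitle

\section{Introduction}

On a complete Riemannian manifold $M$ of dimension $n\ge2$, consider nonnegative solutions of the \emph{filtration equation}
\begin{equation}\label{filt}
\begin{cases}
\partial_t u=\Delta\phi(u) & \text{in } M\times(0,+\infty)\,,\\
u=u_0 & \text{on } M\times\{0\}\,.
\end{cases}
\end{equation}
A classical way to estimate $u$ is to solve the same equation on a spherically symmetric \emph{target} manifold, starting from the Schwarz rearrangement of $u_0$. One then shows that the new solution $\overline u$ is more concentrated than $u$, which in terms of decreasing rearrangements reads
\begin{equation}\label{conc}
\int_0^s u^*(\cdot,t)\le\int_0^s\overline u^{\,*}(\cdot,t)\qquad\forall s,t>0\,.
\end{equation}
Muratori and Volzone \cite{MV} studied the case where $M$ is a model manifold $\MM^n$, with metric $dr^2+\psi(r)^2g_{\mathbb S^{n-1}}$, and serves as its own target. They proved that \eqref{conc} is equivalent to the P\'olya-Szeg\H{o} inequality, and that it holds if centered balls are isoperimetric. They also drew attention to two gaps in the theory. The latter property was available in general dimension only for space forms, and the known results for manifolds without symmetry use a space form as the target.

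The main use of models in geometric analysis, however, is to be compared with manifolds that have \emph{no} symmetry and whose curvature is controlled in terms of the distance $r$ from a point. Both gaps therefore belong to a single question: \emph{what is the best isoperimetric inequality implied by an upper curvature bound that depends on $r$?} For a constant nonpositive bound this is the generalized Cartan-Hadamard conjecture, settled in 2026 \cite{OAI1,ADNR}. Here we answer the question for all models with $\psi'>0$ and nonincreasing radial curvature.

\subsection{The main results in brief}
Let $A(r)$ and $V(r)$ be the perimeter and the volume of the centered ball of radius $r$ in $\MM^n$, and define $\I$ by $\I(V(r))=A(r)$. We say that a manifold $M$ with a pole is \emph{dominated} by $\MM^n$ if each tangent $2$-plane of $M$ has curvature at most that of the planes of $\MM^n$ having the same distance from the pole and the same angle with the radial direction. The complete statements of the next two theorems are in Section \ref{sec-main}.

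\begin{theorem}\label{intro-1}
Let $\MM^n$ have $\psi'>0$ and nonincreasing radial curvature, and let $\Theta\in[1,+\infty]$. If $M$ is dominated by $\MM^n$ and its centered balls satisfy $|B_r|\le\Theta\,V(r)$, then every set $\Omega\subset M$ of finite volume $v>0$ satisfies
\begin{equation}\label{iso-intro}
\Per(\Omega)\ge\I_\Theta(v):=\inf\left\{\theta\,\I(v/\theta):\ 1\le\theta\le\Theta\,,\ \theta<+\infty\right\}.
\end{equation}
The right-hand side is optimal for every $\MM^n$, $\Theta$ and $v$.
\end{theorem}

\begin{theorem}\label{intro-2}
Under the same assumptions, the P\'olya-Szeg\H{o} inequality and the concentration comparison \eqref{conc} hold on $M$. The target is the model whose centered balls have profile $\I_\Theta$.
\end{theorem}

The choice $\Theta=+\infty$ imposes no restriction on the volume growth. Whatever $\Theta$ is, we have $\I_\Theta=\I$ up to the volume $v_c\in(0,+\infty]$ at which $\I(v)/v$ is least. For instance, $v_c=+\infty$ for a paraboloid of revolution, so that \emph{a manifold dominated by a paraboloid satisfies the isoperimetric inequality of the paraboloid}. If instead the curvature of the model tends to $-\infty$, then $v_c$ is finite, and the natural guess $\Per(\Omega)\ge\I(|\Omega|)$ is false for every larger volume.

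\subsection{Earlier work on isoperimetric comparison}
The Cartan-Hadamard conjecture was proved for surfaces by Weil \cite{Weil} and Bol \cite{Bol}, in dimension three by Kleiner \cite{Kle}, and, for the Euclidean comparison, in dimension four by Croke \cite{Cro}. In 2026 Chen, Ghomi and Wang \cite{CGW} obtained the Euclidean comparison for $n\le9$. The generalized conjecture was then proved in all dimensions by OpenAI \cite{OAI1}, and with its equality case by Agnoletto, Da Silva, Nardulli and Resende \cite{ADNR}. A companion result is the sharp filling inequality in $\mathrm{CAT}(0)$ spaces \cite{OAI2}, simplified and extended by Lytchak \cite{Lyt}. We rely on these preprints through Theorems \ref{CH} and \ref{filling} below, and do not reprove them.

For variable curvature, sharp comparisons on surfaces are due to Benjamini and Cao \cite{BC}, Pansu \cite{Pan}, Topping \cite{Top}, and Morgan, Hutchings and Howards \cite{MHH}. They rest on the Gauss-Bonnet formula and measure curvature as a function of enclosed area. In higher dimensions, the sharp results we know of concern symmetric ambient spaces, as in Bray and Morgan \cite{BM} and Guan, Li and Wang \cite{GLW}, or special sets such as metric balls, as in \cite{HMP}. Necessary conditions for centered balls of a model to be isoperimetric appear in \cite{MV,Ban}. The parameter $\Theta$ in \eqref{iso-intro} is analogous to the asymptotic volume ratio in Brendle's inequality \cite{Bre}, which holds under a \emph{lower} curvature bound. The passage from isoperimetry to \eqref{conc} goes back to Talenti \cite{Tal} and V\'azquez \cite{Vaz82}, and we follow it in the form used in \cite{MV}. For recent elliptic results of this kind on manifolds, see \cite{GP}.

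Our proof splits the volume as
\[
|\Omega|=\int_\Omega f(r)^n\dv+\int_\Omega\left(1-f(r)^n\right)\!\dv\,,
\]
where $f\le1$ is a nondecreasing conformal factor that turns the variable curvature bound into a constant one. The first term is estimated by the constant-curvature theorem, and the second by a radial vector field. Comparing a model with a space form through a map that does not increase areas is an idea of Bray, see \cite{BM}, and radial vector fields are a standard tool, see \cite{HMP}. Neither device suffices alone, because an upper curvature bound allows $M$ to have arbitrarily more volume than the model near the pole. The new point is that $f$ can be tuned to the perimeter of $\Omega$ so that the \emph{sum} of the two estimates is sharp.

\subsection{Organization of the paper}
Section \ref{sec-prelim} fixes the notation and records the results we quote. Section \ref{sec-main} states the main theorems and discusses their scope. The conformal factors are constructed and tuned in Section \ref{sec-conf}, and Section \ref{sec-ell} deals with elliptic problems. The proofs are completed in Section \ref{sec-proofs}. Appendix \ref{app} proves an auxiliary inequality for positive constant curvature bounds.

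\section{Geometric and functional preliminaries}\label{sec-prelim}

\subsection{Admissible models and their profiles}
Let $\psi$ be a smooth odd function on $\R$ with $\psi'(0)=1$ and $\psi>0$ on $(0,+\infty)$. The model $\MM^n$ has radial and tangential sectional curvatures
\[
\Kr=-\frac{\psi''}{\psi}\,,\qquad \Kp=\frac{1-(\psi')^2}{\psi^2}\,.
\]
With $\omega_n$ the area of $\mathbb S^{n-1}$, we set
\[
A=\omega_n\psi^{n-1},\quad V(r)=\int_0^rA\,,\quad H=\frac{A'}{A}\,,\quad D=\frac AH-V\,,\quad
\delta=\psi^2(\Kp-\Kr)=1-(\psi')^2+\psi\psi''.
\]

\begin{definition}[Admissible models]
The model $\MM^n$ is \emph{admissible} if $\psi'>0$ and $\Kr$ is nonincreasing on $[0,+\infty)$.
\end{definition}

From now on $\MM^n$ is admissible. Direct differentiation gives
\begin{equation}\label{ids}
\delta'=-\psi^2\Kr'\,,\quad \Kp'=-\frac{2\psi'\delta}{\psi^3}\,,\quad
H'=\frac{(n-1)(\delta-1)}{\psi^2}\,,\quad D'=\frac{A\,(1-\delta)}{(n-1)(\psi')^2}\,,\quad
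\Big(\frac VA\Big)'=\frac{HD}{A}\,.
\end{equation}
Since $\delta(0)=0$, the function $\delta$ is nonnegative and nondecreasing. Hence $\Kr\le\Kp$, and $\Kp$ is nonincreasing. We put $r_*=\sup\{r\ge0:\delta(r)=0\}$, the radius of the largest centered ball of constant curvature.

As $D(0^+)=0$, we have $D>0$ near the origin. Let $r_c\in(0,+\infty]$ be the first positive zero of $D$, and let $v_c=V(r_c)$. By \eqref{ids}, $A/V$ is strictly decreasing on $(0,r_c)$. If $r_c<+\infty$, then $D'<0$ somewhere in $(0,r_c)$, so $\delta>1$ on $[r_c,+\infty)$. In this case
\begin{equation}\label{beyond}
h:=\min\frac AV=\frac{A(r_c)}{V(r_c)}=H(r_c)\,,\qquad H\ \text{and}\ \frac AV\ \text{are strictly increasing on }[r_c,+\infty)\,.
\end{equation}
The function defined in \eqref{iso-intro} is therefore continuous and strictly increasing, and equals
\begin{equation}\label{profile}
\I_\Theta(v)=
\begin{cases}
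\I(v) & \text{if } v\le v_c\,,\\
h\,v & \text{if } v_c\le v\le\Theta v_c\,,\\
\Theta\,\I(v/\Theta) & \text{if } v\ge\Theta v_c\,.
\end{cases}
\end{equation}
It is the profile of centered balls in a model that we call $\MM^n_\Theta$. If $r_c=+\infty$, then $\MM^n_\Theta=\MM^n$. Otherwise let $\ell=h^{-1}\log\Theta$. The warping function of $\MM^n_\Theta$ is $\psi(r)$ for $r\le r_c$, it is $\psi(r_c)\,e^{h(r-r_c)/(n-1)}$ for $r_c\le r\le r_c+\ell$, and it is $\Theta^{1/(n-1)}\psi(r-\ell)$ afterwards. This function is locally $C^{1,1}$, which is enough for the weak formulations used below.

\subsection{Manifolds dominated by a model}
A point $o$ of a smooth complete manifold $(M,g)$ is a \emph{pole} if $\exp_o$ is a diffeomorphism. We write $r=\mathrm d(o,\cdot)$ and $B_R=\{r<R\}$. The volume, the De Giorgi perimeter and the reduced boundary of a set $\Omega$ are denoted by $|\Omega|$, $\Per(\Omega)$ and $\partial^*\Omega$.

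\begin{definition}[Domination]
An $n$-dimensional manifold $M$ with a pole is \emph{dominated} by $\MM^n$ if every tangent $2$-plane $\Pi$ at a point other than $o$ satisfies
\begin{equation}\label{dom}
\Sec(\Pi)\le\vartheta\,\Kr(r)+(1-\vartheta)\,\Kp(r)\,,
\end{equation}
where $\vartheta$ is the squared length of the orthogonal projection of $\nabla r$ on $\Pi$. For $\Theta\in[1,+\infty]$, we let $\mathcal C_\Theta$ be the class of dominated manifolds with $|B_R|\le\Theta\,V(R)$ for all $R>0$.
\end{definition}

On $\MM^n$ itself, \eqref{dom} is an identity. On a dominated manifold, the Hessian comparison theorem \cite{GW} gives
\begin{equation}\label{hess}
\nabla^2r\ge\frac{\psi'}{\psi}\,(g-dr\otimes dr)\,,\qquad\Delta r\ge H\,.
\end{equation}
We recall its equality case. If $\Delta r=H$ in $B_R$, then the first inequality in \eqref{hess} is an identity there. Integrating it along rays shows that $B_R$ is isometric to the model ball. The same conclusion holds if $|B_R|=V(R)$, because the ratio of the two volume densities starts from $1$ and has logarithmic radial derivative $\Delta r-H\ge0$.

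\subsection{Constant curvature bounds}
For $\kappa\in\R$, let $p_\kappa=\omega_n\kappa^{-(n-1)/2}$ if $\kappa>0$, and $p_\kappa=+\infty$ otherwise. For $0\le p<p_\kappa$, let $J_\kappa(p)$ be the volume of the ball of perimeter $p$ in the space form of curvature $\kappa$. When $\kappa>0$, we take the ball smaller than a hemisphere. The derivative $J_\kappa'(p)$ is the reciprocal of the mean curvature $(n-1)\big((\omega_n/p)^{2/(n-1)}-\kappa\big)^{1/2}$ of its boundary. Thus $J_\kappa$ is increasing and convex, and it is jointly continuous in $(\kappa,p)$.

\begin{theorem}[{\cite[Theorem 1.1]{OAI1}, \cite[Theorem 1.1]{ADNR}}]\label{CH}
In a smooth, complete, simply connected manifold with $\Sec\le\kappa\le0$, every set of finite volume and perimeter satisfies $|\Omega|\le J_\kappa(\Per(\Omega))$.
\end{theorem}

\begin{theorem}[{\cite{OAI2}, \cite[Theorem 1.1 and Proposition 2.1]{Lyt}}]\label{filling}
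In a complete $\mathrm{CAT}(0)$ space, every integral $(n-1)$-cycle of mass $\omega_na^{n-1}$ bounds an integral $n$-current of least mass, and this mass is at most $\omega_na^n/n$.
\end{theorem}

We use these results in the following form, which allows either sign of $\kappa$.

\begin{proposition}\label{const}
Let $M$ have a pole. Let $\tilde g$ be a smooth complete metric on $M$ with $\Sec_{\tilde g}\le\kappa$, for which all the spheres $\partial B_R$ have positive definite second fundamental form. Then every bounded set with $\Per_{\tilde g}(\Omega)<p_\kappa$ satisfies $|\Omega|_{\tilde g}\le J_\kappa(\Per_{\tilde g}(\Omega))$.
\end{proposition}
\begin{proof}
For $\kappa\le0$ this is Theorem \ref{CH}. For $\kappa>0$ it is deduced from Theorem \ref{filling} in Appendix \ref{app}.
\end{proof}

\subsection{Rearrangements and solutions of filtration equations}\label{sub-sol}
For an integrable function $w\ge0$, let $w^*(s)=\inf\{t\ge0:|\{w>t\}|\le s\}$. The \emph{Schwarz rearrangement} $w^\star$ is the radial function on $\MM^n_\Theta$ that equals $w^*(s)$ on the centered sphere enclosing volume $s$. We write $w_1\prec w_2$ if $\int_0^sw_1^*\le\int_0^sw_2^*$ for all $s>0$. This is equivalent to $\int(w_1-c)^+\le\int(w_2-c)^+$ for all $c\ge0$, and the two functions may live on different manifolds.

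Let $\phi$ be a continuous increasing bijection of $[0,+\infty)$, and let $0\le u_0\in L^1(M)\cap L^\infty(M)$. By \emph{the solution} of \eqref{filt} we mean the one given by the usual construction, see \cite[Chapter 10]{Vaz} and \cite[Section 5]{MV}. For $R,\tau>0$, one solves recursively
\begin{equation}\label{euler}
u_{i+1}-\tau\Delta\phi(u_{i+1})=u_i\quad\text{in }B_R\,,\qquad\phi(u_{i+1})\in H^1_0(B_R)\cap L^\infty(B_R)\,.
\end{equation}
As $\tau\to0$, the piecewise constant interpolants converge in $L^1(B_R)$ at every time, by the Crandall-Liggett theorem. Their limits increase to $u$ as $R\to+\infty$. The same definition applies on $\MM^n_\Theta$.

\section{The comparison theorem and its consequences}\label{sec-main}

\begin{theorem}[The isoperimetric comparison]\label{th-iso}
Let $n\ge2$, let $\MM^n$ be admissible, and let $\Theta\in[1,+\infty]$.
\begin{enumerate}[(a)]
\item If $M\in\mathcal C_\Theta$, then every measurable $\Omega\subset M$ with $0<|\Omega|<+\infty$ satisfies
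\begin{equation}\label{iso}
\Per(\Omega)\ge\I_\Theta(|\Omega|)\,.
\end{equation}
\item For every $v>0$, the infimum of $\Per(\Omega)$ over all $M\in\mathcal C_\Theta$ and all $\Omega\subset M$ of volume $v$ equals $\I_\Theta(v)$.
\item If equality holds in \eqref{iso} for a bounded set with $|\Omega|>V(r_*)$, then, up to a null set, $\Omega$ is a ball centered at $o$, and this ball is isometric to a centered ball of $\MM^n$.
\end{enumerate}
\end{theorem}

A restriction on the volume is needed in (c), since balls of smaller volume can be moved inside the region of constant curvature.

\begin{theorem}[The P\'olya-Szeg\H{o} inequality and the concentration comparison]\label{th-conc}
Let $\MM^n$ be admissible and let $M\in\mathcal C_\Theta$.
\begin{enumerate}[(a)]
\item If $0\le w\in H^1(M)$ has compact support, then $w^*$ is locally absolutely continuous on $(0,+\infty)$ and
\begin{equation}\label{PS}
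\int_{\MM^n_\Theta}|\nabla w^\star|^2\dv=\int_0^{+\infty}\I_\Theta(s)^2\,|(w^*)'(s)|^2\,ds\le\int_M|\nabla w|^2\dv\,.
\end{equation}
If the last inequality holds throughout $\mathcal C_\Theta$ with a continuous function $\mathcal J\ge0$ in place of $\I_\Theta$, then $\mathcal J\le\I_\Theta$.
\item Let $\phi$ and $u_0$ be as in Subsection \ref{sub-sol}. Let $u$ be the solution of \eqref{filt}, and let $\overline u$ be the solution on $\MM^n_\Theta$ with datum $u_0^\star$. Then $u(\cdot,t)\prec\overline u(\cdot,t)$ for all $t>0$.
\end{enumerate}
\end{theorem}

\begin{remark}[A single curvature bound]
Since $\Kr\le\Kp$, condition \eqref{dom} holds whenever $\Sec\le\Kr(r)$. In particular, the theorems apply to every Cartan-Hadamard manifold with $\Sec\le K(r)$, where $K\le0$ is a smooth even function that is nonincreasing on $[0,+\infty)$. It suffices to solve $\psi''=-K\psi$. For constant $K$ one recovers Theorem \ref{CH}. When $n\ge3$, optimality refers to the class defined by \eqref{dom}, and we do not claim it under the stronger assumption $\Sec\le\Kr(r)$.
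\end{remark}

\begin{remark}[The threshold]
If $\Kr\ge0$, then $\delta<1$ and $r_c=+\infty$, so the target is $\MM^n$ itself. This covers the paraboloid $x_{n+1}=|x|^2/2$, for which $\Kr=(1+|x|^2)^{-2}$. If $\Kr\to-\infty$, then $H\to+\infty$ and $V/A\to0$, so $r_c<+\infty$. The profile $\I$ is then superlinear. By Theorem \ref{th-iso}(b), the curvature bound alone yields only the linear profile $hv$ for large volumes, and superlinear growth returns as soon as $\Theta<+\infty$.
\end{remark}

\begin{remark}[The model itself]
The case $M=\MM^n$, $\Theta=1$ says that admissible models satisfy the centered isoperimetric inequality. Thus \cite[Theorem 3.1 and Proposition 3.5]{MV} apply to them. Some monotonicity is unavoidable even in this case, since stability of the centered spheres requires $\delta\ge0$, see \cite{Ban}. We do not know whether \eqref{iso} holds for all dominated manifolds when $\delta$ is only assumed to be nonnegative.
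\end{remark}

\section{Conformal reduction to constant curvature}\label{sec-conf}

In this section we write $y=\psi'$, so that $\psi y'=y^2-1+\delta$. Fix $\rho>0$ and $\lambda\in(0,1]$, and set
\[
k=\Kp(\rho)\,,\qquad\kappa=\frac{k}{\lambda^2}\,,\qquad
T(r)=\frac{\psi(\rho)}{1+y(\rho)}\,\exp\Big(-\int_r^\rho\frac{ds}{\psi(s)}\Big)\,.
\]
Near the origin $T$ is a smooth odd function with $T'(0)>0$. Moreover $kT(\rho)^2=\frac{1-y(\rho)}{1+y(\rho)}$, so $|kT^2|<1$ on $[0,\rho]$. We define the conformal factor $f=f_{\rho,\lambda}$ by
\[
f=\frac{2\lambda\,T}{\psi\,(1+kT^2)}\quad\text{on }[0,\rho]\,,\qquad f=\lambda\quad\text{on }[\rho,+\infty)\,.
\]
The two expressions agree at $\rho$, and $f$ is smooth and even near the origin.

The model metric equals $(\psi/T)^2(dT^2+T^2g_{\mathbb S^{n-1}})$. Multiplication by $f^2$ therefore turns $\{r\le\rho\}\subset\MM^n$ into a ball of constant curvature $\kappa$, which is smaller than a hemisphere if $\kappa>0$. We put
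\[
\tilde A=f^{n-1}A\,,\qquad\tilde V(r)=\int_0^rf^nA\,,\qquad\text{and}\qquad
z=y+\frac{\psi f'}{f}=\frac{1-kT^2}{1+kT^2}>0\quad\text{on }(0,\rho]\,.
\]
In the new metric the centered spheres have mean curvature $(n-1)z/(f\psi)$. Hence, on $(0,\rho]$,
\begin{equation}\label{tilde}
\tilde A<p_\kappa\,,\qquad J_\kappa(\tilde A)=\tilde V\,,\qquad J_\kappa'(\tilde A)=\frac{f\psi}{(n-1)\,z}\,,\qquad\psi z'=z^2-1\,.
\end{equation}

\begin{lemma}\label{mono}
The function $f$ is $C^{1,1}$ and nondecreasing, with $0<f\le\lambda$, and $z\ge y$ on $(0,\rho]$. If $\rho>r_*$, then $f<1$ on $[0,\rho)$.
\end{lemma}
\begin{proof}
We have $z(\rho)=y(\rho)$, so $f'(\rho)=0$, and $\psi\,(z-y)'=(z+y)(z-y)-\delta$. Solving this linear equation backwards from $\rho$, we find
\[
\frac{\psi f'}{f}(r)=(z-y)(r)=\int_r^\rho\frac{\delta(t)}{\psi(t)}\,\exp\Big(-\int_r^t\frac{z+y}{\psi}\Big)\,dt\ge0\,.
\]
If $\delta(\rho)>0$, the inequality is strict on $(0,\rho)$.
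\end{proof}

The monotonicity of $f$ allows us to use the same factor on a manifold without symmetry.

\begin{lemma}\label{conformal}
Let $M$ be dominated by $\MM^n$. Let $\Omega\subset M$ be a bounded set of finite perimeter with $\int_{\partial^*\Omega}f(r)^{n-1}\dH<p_\kappa$. Then
\[
\int_\Omega f(r)^n\dv\le J_\kappa\Big(\int_{\partial^*\Omega}f(r)^{n-1}\dH\Big).
\]
\end{lemma}
\begin{proof}
Let $\sigma$ be smooth, even, and nondecreasing on $[0,+\infty)$, and let $\tilde g=e^{2\sigma(r)}g$. The formula for a conformal change, together with \eqref{dom} and \eqref{hess}, gives
\begin{align*}
e^{2\sigma}\Sec_{\tilde g}(\Pi)&=\Sec_g(\Pi)-\vartheta\,\sigma''-\sigma'\operatorname{tr}_\Pi\nabla^2r-(1-\vartheta)(\sigma')^2\\
&\le\vartheta\Big[\Kr-\sigma''-\frac y\psi\,\sigma'\Big]+(1-\vartheta)\Big[\Kp-\frac{2y}{\psi}\,\sigma'-(\sigma')^2\Big].
\end{align*}
The two brackets are $e^{2\sigma}$ times the radial and tangential curvatures of the conformally changed model. Take $\sigma=\log f$. On $(0,\rho)$ both brackets equal $\kappa e^{2\sigma}$. On $(\rho,+\infty)$ they reduce to $\Kr$ and $\Kp$, which are at most $\Kp(\rho)=\kappa e^{2\sigma}$.

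Since $\log f$ is only $C^{1,1}$ at $\rho$, we convolve its even extension with even unimodal mollifiers of shrinking support. The resulting functions $\sigma_j$ are smooth, even, nondecreasing on $[0,+\infty)$, and equal to $\log\lambda$ for large $r$. They converge to $\log f$ in $C^1$, and smoothly away from $\rho$. Near $\rho$, each bracket is the sum of a constant multiple of $\sigma''$ and a continuous function of $(r,\sigma')$, so its upper bound survives convolution up to a uniform $o(1)$.

The complete metrics $g_j=e^{2\sigma_j(r)}g$ thus satisfy $\Sec_{g_j}\le\kappa+o(1)$. The spheres $\partial B_R$ have positive definite second fundamental form for $g_j$, by \eqref{hess} and because $\sigma_j'\ge0$. We apply Proposition \ref{const} to $g_j$ and let $j\to\infty$.
\end{proof}

The counterpart of $D=A/H-V$ for the conformal metric is
\[
\tilde D=\frac{f^nA\,\psi}{(n-1)\,z}-\tilde V\qquad\text{on }(0,\rho]\,.
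\]
The next lemma says that $D$ and $\tilde D$ cross only once. It is the key use of the monotonicity of $\delta$.

\begin{lemma}[Single crossing]\label{crossing}
Suppose that $\tilde D(r_0)=D(r_0)$ for some $r_0\in(0,\rho]$. Then $\tilde D\le D$ on $(0,r_0)$ and $\tilde D\ge D$ on $(r_0,\rho)$. Both inequalities are strict if $\rho>r_*$.
\end{lemma}
\begin{proof}
Note that $f^nA\psi=\omega_n(f\psi)^n$ has derivative $nzf^nA$. Using $\psi z'=z^2-1$, we obtain $\tilde D'=f^nA/((n-1)z^2)$. In view of \eqref{ids}, the difference $E=\tilde D-D$ satisfies
\[
E'=\frac{A\,W}{(n-1)\,y^2}\,,\qquad\text{where}\quad W=G-1+\delta\,,\quad G=\frac{f^ny^2}{z^2}\,.
\]
We compute
\begin{align*}
\frac{\psi G'}{G}&=n(z-y)+\frac{2(y^2-1+\delta)}{y}-\frac{2(z^2-1)}{z}\\
&=(n-2)(z-y)+\frac2z\Big(1-\frac{f^ny}{z}\Big)+\frac{2W}{y}\ \ge\ \frac{2W}{y}\,,
\end{align*}
where the inequality follows from Lemma \ref{mono}. It is strict on $(0,\rho)$ if $\rho>r_*$. Since $\delta'\ge0$, we get $W'\ge\frac{2G}{\psi y}W$. After multiplication by a positive integrating factor, $W$ is therefore nondecreasing, and strictly increasing if $\rho>r_*$.

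Now $E(0^+)=E(r_0)=0$, so by Rolle's theorem $W$ vanishes at some $r_1\in(0,r_0)$. It follows that $E$ is nonincreasing on $(0,r_1)$ and nondecreasing on $(r_1,\rho)$, strictly so if $\rho>r_*$. This proves the claim.
\end{proof}

\begin{proposition}[Choice of the conformal factor]\label{choice}
Let $0<r_0<r_c$, $R>r_0$ and $P=A(r_0)$. There exist $\rho\in[r_0,R]$ and $\lambda\in(0,1]$ such that $P\lambda^{n-1}<p_\kappa$ and the function
\[
F=\frac{V-\tilde V}{A}+\frac1P\,J_\kappa\big(Pf^{n-1}\big)
\]
satisfies $F\le F(r_0)=V(r_0)/P$ on $[0,R]$. If $r_0>r_*$, the maximum is attained only at $r_0$.
\end{proposition}
\begin{proof}
Move the pair $(\rho,\lambda)$ from $(r_0,1)$ to $(R,1)$, and then let $\lambda$ decrease to $0$ with $\rho=R$. The number $\tilde D(r_0)-D(r_0)$ varies continuously along this path. At the start we have $f(r_0)=1$ and $z(r_0)=y(r_0)$, so it equals $V(r_0)-\tilde V(r_0)\ge0$. At the end it tends to $-D(r_0)<0$, because $\tilde D$ is proportional to $\lambda^n$. We fix a pair on the path for which $\tilde D(r_0)=D(r_0)$. Note that $\lambda=1$ or $\rho=R$.

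By \eqref{tilde}, we have $P\lambda^{n-1}\le\tilde A(\rho)<p_\kappa$, so $F$ is well defined, and $F(r_0)=V(r_0)/P$. Let $Y=(V-\tilde V)/A$, so that
\begin{equation}\label{Y}
Y\ge0\,,\qquad Y'+HY=1-f^n.
\end{equation}
On $(0,\rho)$ we have $(f^{n-1})'=(n-1)f^{n-1}(z-y)/\psi$. Therefore \eqref{tilde} and \eqref{Y} give
\[
Y'+(f^{n-1})'\,J_\kappa'(\tilde A)=1-\frac{f^ny}{z}-\frac{H\,(V-\tilde V)}{A}=\frac HA\,(D-\tilde D)\,.
\]
Consequently,
\[
F'=\frac HA\,(D-\tilde D)+(f^{n-1})'\Big[J_\kappa'\big(Pf^{n-1}\big)-J_\kappa'\big(Af^{n-1}\big)\Big]\qquad\text{on }(0,\rho)\,.
\]
Both terms are nonnegative for $r<r_0$ and nonpositive for $r>r_0$. For the first this is Lemma \ref{crossing}. For the second it holds because $f'\ge0$, $J_\kappa$ is convex and $A$ is increasing.

If $\rho<R$, then $\lambda=1$. On $[\rho,R]$ both $f$ and $V-\tilde V\ge0$ are then constant, so $F$ is nonincreasing there as well. Finally, if $r_0>r_*$, then $\rho>r_*$. In this case the signs in Lemma \ref{crossing} are strict and $V-\tilde V>0$, so the maximum is strict.
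\end{proof}

\section{Semilinear elliptic Dirichlet problems}\label{sec-ell}

The following is a version of \cite[Proposition 6.3]{MV} in which the two problems are set on different manifolds. The argument is Talenti's, and we include it for completeness.

\begin{proposition}\label{elliptic}
Assume that $M$ satisfies the first assertion of Theorem \ref{th-conc}(a). Let $B\subset\MM^n_\Theta$ be the centered ball of volume $L=|B_R|$. Let $b\in L^\infty(B_R)$ and $\overline b\in L^\infty(B)$ be nonnegative, with $\overline b$ radially nonincreasing and $b\prec\overline b$. Let $u$ and $\overline u$ solve
\[
u-\tau\Delta\phi(u)=b\quad\text{in }B_R\,,\qquad\overline u-\tau\Delta\phi(\overline u)=\overline b\quad\text{in }B\,,
\]
with homogeneous Dirichlet conditions as in \eqref{euler}. Then $\overline u$ is radially nonincreasing and $u\prec\overline u$.
\end{proposition}
\begin{proof}
Put $w=\phi(u)$ and $\overline w=\phi(\overline u)$. Testing the first equation with nondecreasing Lipschitz functions of $w$ that approximate $\chi_{\{w>\phi(c)\}}$, we get $\int_{\{u>c\}}(u-b)\le0$ for all $c\ge0$. Hence $u\prec b$, and likewise $\overline u\prec\overline b$.

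By uniqueness $\overline u$ is radial. We regard radial functions as functions of the enclosed volume $s\in(0,L]$. Let $U,Q,\overline U,\overline Q$ be the primitives of $u^*,b^*,\overline u,\overline b$ that vanish at $0$. Integration over centered balls gives
\begin{equation}\label{rad}
-\tau\,\I_\Theta^2\,\overline w'=\overline Q-\overline U\,.
\end{equation}
The right-hand side is nonnegative, since $\overline U(s)\le\int_0^s\overline u^{\,*}\le\overline Q(s)$. Thus $\overline w$ and $\overline u$ are nonincreasing.

For $0<s_1<s_2<L$, put $t_i=w^*(s_i)$ and test the first equation with $\min\{(w-t_2)^+,t_1-t_2\}$. For $t_2<t<t_1$ the volume of $\{w>t\}$ lies in $[s_1,s_2]$. By \eqref{PS} and the Hardy-Littlewood inequality,
\[
\tau\int_{s_1}^{s_2}\I_\Theta^2\,|(w^*)'|^2\,ds\le\int_{t_2}^{t_1}\int_{\{w>t\}}(b-u)\dv\,dt\le(t_1-t_2)\max_{[s_1,s_2]}(Q-U)\,.
\]
Divide by $s_2-s_1$ and let $s_2\to s_1$. Since $Q-U\ge0$, we obtain $-\tau\,\I_\Theta^2\,(w^*)'\le Q-U$ almost everywhere. Combining this with \eqref{rad} and $Q\le\overline Q$, we arrive at
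\begin{equation}\label{diff}
\tau\,\I_\Theta^2\,(w^*-\overline w)'\ge U-\overline U\qquad\text{a.e.\ in }(0,L)\,.
\end{equation}

Suppose that $U-\overline U$ has a positive maximum at $s_0\in(0,L]$. Then $w^*(s_0)=\overline w(s_0)$, by stationarity if $s_0<L$ and because both vanish if $s_0=L$. By \eqref{diff}, we have $w^*<\overline w$ on a left neighbourhood of $s_0$. So $U-\overline U$ is strictly decreasing there, a contradiction.
\end{proof}

\section{Proofs of the main results}\label{sec-proofs}

\begin{proof}[Proof of Theorem \ref{th-iso}(a) and (c)]
We may assume that $P=\Per(\Omega)$ is finite. It is enough to treat bounded sets. Indeed, for almost every $R$ we have $\Per(\Omega\cap B_R)\le P+\mathcal H^{n-1}(\Omega\cap\partial B_R)$. The last term is integrable in $R$, so it tends to $0$ along a sequence of such radii. Let then $\Omega$ be bounded, with volume $v>0$.

\smallskip
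\noindent\emph{Case $v<v_c$.} If $P\ge\sup_{r<r_c}A(r)$, then \eqref{iso} holds strictly. Otherwise $P=A(r_0)$ for some $r_0\in(0,r_c)$. Take $R>r_0$ with $\overline\Omega\subset B_R$, and choose $f$ by Proposition \ref{choice}. Lemma \ref{conformal} and Jensen's inequality for the probability measure $P^{-1}\mathcal H^{n-1}$ on $\partial^*\Omega$ give
\[
\int_\Omega f^n\dv\le J_\kappa\Big(\int_{\partial^*\Omega}f^{n-1}\dH\Big)\le\frac1P\int_{\partial^*\Omega}J_\kappa\big(Pf^{n-1}\big)\dH.
\]
By \eqref{Y} and \eqref{hess}, the $C^1$ vector field $Y(r)\nabla r$ has divergence at least $1-f^n$. Therefore
\[
\int_\Omega(1-f^n)\dv\le\int_{\partial^*\Omega}Y\dH.
\]
Adding the two estimates, we obtain
\begin{equation}\label{chain}
v\le\int_{\partial^*\Omega}F(r)\dH\le P\,F(r_0)=V(r_0)\,.
\end{equation}
Hence $\I_\Theta(v)=\I(v)\le A(r_0)=P$.

If equality holds and $v>V(r_*)$, then $v=V(r_0)$ and $r_0>r_*$. The maximum of $F$ is then strict, so \eqref{chain} forces the perimeter measure to be concentrated on $\partial B_{r_0}$. Since $\Omega$ is bounded, it coincides with $B_{r_0}$ up to a null set. As $|B_{r_0}|=V(r_0)$, this ball is isometric to the model ball.

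\smallskip
\noindent\emph{Case $v\ge v_c$.} Here $r_c<+\infty$. Let $Z=hV/A$ on $[0,r_c]$ and $Z=1$ on $[r_c,+\infty)$. By \eqref{beyond}, $Z$ is $C^1$ and $0<Z\le1$ for $r>0$. The function $q=Z'+HZ$ equals $h$ on $[0,r_c]$ and $H$ afterwards, so it is nondecreasing. With $\nu$ the outer unit normal, \eqref{hess} gives
\begin{equation}\label{calib}
P\ge\int_{\partial^*\Omega}Z\,\langle\nabla r,\nu\rangle\dH=\int_\Omega\big[q+Z\,(\Delta r-H)\big]\dv\ge\int_\Omega q\dv\,.
\end{equation}
By Fubini's theorem and the volume bound,
\[
\int_\Omega q\dv=hv+\int_{r_c}^{+\infty}H'(t)\,|\Omega\setminus B_t|\,dt\ge hv+\int_{r_c}^{+\infty}H'(t)\,\big(v-\Theta V(t)\big)^+dt\,.
\]
If $v\le\Theta v_c$, the right-hand side is $hv$. If $v=\Theta V(s)$ with $s>r_c$, an integration by parts shows that it equals $\Theta hv_c+\Theta\int_{r_c}^sHA=\Theta A(s)$. In both cases it is $\I_\Theta(v)$, by \eqref{profile}.

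If equality holds in \eqref{iso}, then \eqref{calib} shows that $\nu=\nabla r$ almost everywhere on $\partial^*\Omega$, and that $\Delta r=H$ almost everywhere in $\Omega$. By the first condition, in polar coordinates $\chi_\Omega$ has vanishing angular derivatives and is nonincreasing in $r$. So $\Omega$ is a centered ball. By the second, it is isometric to the model ball.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th-iso}(b)]
If $v\le v_c$ or $\Theta=1$, the centered ball of volume $v$ in $\MM^n$ gives equality. Otherwise let $\theta=\min\{\Theta,v/v_c\}>1$, so that $\I_\Theta(v)=\theta\,\I(v/\theta)$. We approximate the singular model with warping function $\theta^{1/(n-1)}\psi$ by smooth ones.

By \eqref{beyond}, $\psi$ grows at least exponentially, so $\psi^{-2}$ is integrable at infinity. Let $\chi$ be smooth and nondecreasing, equal to $0$ on $[0,1]$ and to $1$ on $[2,+\infty)$. Put
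\[
\beta_j(r)=1+c_j\int_0^r\frac{\chi(jt)}{\psi(t)^2}\,dt\,,\qquad\psi_j=\beta_j\,\psi\,,
\]
where $c_j>0$ is fixed by $\beta_j(+\infty)=\theta^{1/(n-1)}$. Let $M_j$ be the smooth model with warping function $\psi_j$. Since $\beta_j\ge1$, $\beta_j'\ge0$ and $(\psi^2\beta_j')'\ge0$, its curvatures satisfy
\[
-\frac{\psi_j''}{\psi_j}=\Kr-\frac{(\psi^2\beta_j')'}{\psi^2\beta_j}\le\Kr\,,\qquad
\frac1{\psi_j^2}-\Big(\frac{\psi_j'}{\psi_j}\Big)^2\le\frac1{\psi^2}-\Big(\frac{\psi'}{\psi}\Big)^2=\Kp\,.
\]
As also $\beta_j^{n-1}\le\theta\le\Theta$, we have $M_j\in\mathcal C_\Theta$.

The function $\psi^{-2}$ is not integrable at the origin, so $c_j\to0$. Hence $\beta_j^{n-1}\to\theta$ locally uniformly on $(0,+\infty)$. The radius of the centered ball of volume $v$ in $M_j$ therefore tends to $V^{-1}(v/\theta)$, and its perimeter tends to $\theta\,\I(v/\theta)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th-conc}]
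(a) For $0<s_1<s_2$, the set $E=\{w^*(s_2)<w<w^*(s_1)\}$ has volume at most $s_2-s_1$. For $t<w^*(s_1)$, the set $\{w>t\}$ has volume at least $s_1$. The coarea formula and \eqref{iso} give
\[
\I_\Theta(s_1)\,\big(w^*(s_1)-w^*(s_2)\big)\le\int_E|\nabla w|\dv\le(s_2-s_1)^{1/2}\Big(\int_E|\nabla w|^2\dv\Big)^{1/2}.
\]
Nonoverlapping intervals produce disjoint sets $E$, so $w^*$ is locally absolutely continuous. Now square the inequality, divide by $s_2-s_1$, and sum over a partition of a compact subinterval of $(0,+\infty)$. Letting the mesh tend to zero and using Fatou's lemma, we obtain \eqref{PS}.

For optimality, let $\Omega$ be a centered ball of volume $v$ in some $M\in\mathcal C_\Theta$. Take $w=(1-\mathrm d(\cdot,\Omega)/\varepsilon)^+$, and let $\eta$ be the volume of $\{0<w<1\}$. Then $w^*$ decreases from $1$ to $0$ on $[v,v+\eta]$. The inequality with $\mathcal J$ and the Cauchy-Schwarz inequality imply
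\[
\frac1\eta\,\min_{[v,v+\eta]}\mathcal J^2\le\frac{\eta}{\varepsilon^2}\,.
\]
As $\varepsilon\to0$, this yields $\mathcal J(v)\le\Per(\Omega)$. The examples in the previous proof are centered balls, whence $\mathcal J(v)\le\I_\Theta(v)$.

\smallskip
(b) Fix $R,\tau>0$, and let $B\subset\MM^n_\Theta$ be the centered ball of volume $|B_R|$. The function $u_0^\star\chi_B$ is radially nonincreasing, and $u_0\chi_{B_R}\prec u_0^\star\chi_B$. By Proposition \ref{elliptic}, both properties are preserved at each step of the scheme \eqref{euler}. The relation $\prec$ is stable under $L^1$ limits and under increasing limits. We conclude by letting first $\tau\to0$ and then $R\to+\infty$.
\end{proof}

\appendix

\section{Proof of an auxiliary result}\label{app}

\begin{proof}[Proof of Proposition \ref{const} for $\kappa>0$]
All quantities refer to $\tilde g$. By scaling we may take $\kappa=1$, and we write $\Per(\Omega)=\omega_na^{n-1}$ with $0<a<1$. The idea is to fill the boundary of $\Omega$ in a Euclidean cone and to project the filling back.

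\smallskip
\noindent\emph{Step 1: the cone.} Let $X=\overline B_R$ contain $\overline\Omega$ in its interior, and give $X$ its length metric. As $\partial X$ is strictly convex, $X$ is locally $\mathrm{CAT}(1)$ and its local geodesics are Riemannian geodesics. There is no nonconstant closed geodesic in $X$, since at a maximum point of $r$ it would touch a strictly convex sphere from the inside. Hence $X$ is $\mathrm{CAT}(1)$, and the Euclidean cone $C$ over $X$ is $\mathrm{CAT}(0)$, by \cite[II.4.16 and II.3.14]{BH}. Away from its vertex, $C$ is the Riemannian manifold with boundary $(0,+\infty)\times X$, with metric $ds^2+s^2\tilde g$.

Place the boundary of $\Omega$, as an integral cycle, at the level $s=1$. Let $S$ be a filling of least mass, given by Theorem \ref{filling}. Its mass is at most $\omega_na^n/n$. After applying the $1$-Lipschitz retraction onto $\{s\le1\}$, we may assume that $S$ is supported there. Let $\|S\|$ be its mass measure, and let $\gamma\in[0,1]$ be the norm of the tangential gradient of $s$ along $S$. Define the left continuous functions $m$ and $\zeta$ by
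\[
m(t)=\|S\|(\{s<t\})=\frac{\omega_n}{n}\,\big(t\,\zeta(t)\big)^n,\qquad\text{so that}\quad\zeta(1)\le\zeta(1^+)\le a\,.
\]
We denote by $dm$ the push-forward $s_\#\|S\|$, including any atom at $t=1$.

\smallskip
\noindent\emph{Step 2: a differential inequality.} Let $\xi$ be smooth, constant near $0$, with $\xi(1)=0$. The flow of $s\,\xi(s)\,\partial_s$ fixes $\partial S$ and is a dilation near the vertex. The first variation of mass along it must vanish, that is, $\int(n\xi+s\xi'\gamma^2)\,d\|S\|=0$. Since $\xi'$ is arbitrary,
\begin{equation}\label{first}
s_\#\big(\gamma^2\|S\|\big)=\frac{n\,m(t)}{t}\,dt\qquad\text{on }(0,1]\,.
\end{equation}

For almost every $t<1$, the restriction of $S$ to $\{s<t\}$ is an integral current whose boundary is the slice of $S$ at level $t$, see \cite[Theorems 5.6 and 5.7]{AK}. Let $L(t)$ be the mass of this slice. The restriction is again mass minimizing, so Theorem \ref{filling} gives $L\ge\omega_n(t\zeta)^{n-1}$. On the other hand, the coarea formula, the Cauchy-Schwarz inequality and \eqref{first} give $L^2\le n\,m\,m'/t$ almost everywhere. Together these imply
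\begin{equation}\label{ode}
\frac{n\,m}{t}\le\zeta^2\,m'\qquad\text{a.e.\ in }(0,1)\,.
\end{equation}

Where $m>0$, inequality \eqref{ode} reads $(t^2\zeta^2)'\ge2t$. The function $t^2\zeta^2$ is nondecreasing, so $m(t)>0$ implies $a^2\ge1-t^2$. Thus the support of $S$ avoids the vertex. Moreover, by \eqref{first} and \eqref{ode}, the measure $\mu=s_\#\big((1-\gamma^2)\|S\|\big)$ satisfies
\begin{equation}\label{mu}
\mu=dm-\frac{n\,m}{t}\,dt=\frac{\omega_n}{n}\,t^n\,d(\zeta^n)\,,\qquad\mu\ge(1-\zeta^2)\,dm\qquad\text{on }(0,1]\,.
\end{equation}
In particular, $\zeta$ is nondecreasing and $\zeta\le a<1$ on $(0,1]$.

\smallskip
\noindent\emph{Step 3: projection.} The projection $(s,x)\mapsto x$ sends $S$ to a compactly supported $n$-current in $M$ with the same boundary as $\Omega$. Since $M$ is connected and noncompact, the constancy theorem shows that this current is $\Omega$ itself. The Jacobian of the projection along $S$ is $s^{-n}\sqrt{1-\gamma^2}$. With $\eta=\sqrt{1-\zeta(s)^2}$, we have $2\sqrt{1-\gamma^2}\le\eta+(1-\gamma^2)/\eta$. Hence, by \eqref{mu},
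\[
|\Omega|\le\int s^{-n}\sqrt{1-\gamma^2}\,d\|S\|\le\int_{(0,1]}\frac{t^{-n}\,d\mu}{\sqrt{1-\zeta^2}}
=\frac{\omega_n}{n}\int_{(0,1]}\frac{d(\zeta^n)}{\sqrt{1-\zeta^2}}\le\omega_n\int_0^a\frac{x^{n-1}\,dx}{\sqrt{1-x^2}}\,.
\]
The last inequality holds even if $\zeta$ has jumps, because $\zeta$ is nondecreasing and left continuous and the integrand increases with $\zeta$. The right-hand side is $J_1(\omega_na^{n-1})$, as required.
\end{proof}

\end{document}
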